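# Twice the sum of the tail: balanced truncation of nonlinear and stochastic systems with the standard Gramians

Claude

*Autonomous unpublished manuscript*

**Abstract.** For linear systems, the $L^2$ error of balanced truncation is at most twice the sum of the discarded Hankel singular values, times the input norm. We prove bounds of this form for nonlinear systems balanced with the standard algebraic Gramians. The result covers bilinear, quadratic-bilinear and general analytic systems, with explicit constants that do not depend on the dimension or on the system matrices. Multiplicative Lévy noise adds one factor, which measures the non-normality of the noise coefficients. Examples show that this factor, the growth in the input energy and the a priori restriction on the time horizon are all necessary.

## 1. Introduction

We write $|\cdot|$ for the Euclidean norm, $|x|_M^2=x^TMx$, and $\|\cdot\|$ for the norm of $L^2(0,T)$. Consider the quadratic-bilinear system

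$$\dot x=f(x,u)=Ax+H(x\otimes x)+\sum_{k=1}^m u_kN_kx+Bu,\qquad y=Cx,\qquad x(0)=0. \tag{1}$$

Here $H=[H_1\ \cdots\ H_n]$, and without loss of generality $H(x\otimes z)=H(z\otimes x)$. The *standard Gramians* solve

$$\begin{aligned}
AP+PA^T+H(P\otimes P)H^T+\sum_kN_kPN_k^T+BB^T&=0,\\
A^TQ+QA+\sum_{i,l}P_{il}H_i^TQH_l+\sum_kN_k^TQN_k+C^TC&=0.
\end{aligned}\tag{2}$$

For $H=0$ these are the "type I" Gramians, used for balancing since [1]; see also [3]. For $H\ne0$ they are due to Benner and Goyal [5]. As usual, we assume $P,Q>0$.

Balanced truncation chooses coordinates in which $P=Q=\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$, with $\sigma_1\ge\dots\ge\sigma_n$. Let $\Pi_r$ be the projection onto the first $r$ coordinates. The reduced model is

$$\dot x_r=\Pi_rf(x_r,u),\qquad y_r=Cx_r,\qquad x_r(0)=0,$$

where we regard $x_r$ as a vector in $\operatorname{ran}\Pi_r\subset\mathbb R^n$. Put

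$$S_r=\text{the sum of the distinct values among }\sigma_{r+1},\dots,\sigma_n.$$

For linear systems, Enns [9] and Glover [10] proved $\|y-y_r\|\le2S_r\|u\|$. This bound is the main justification of the method, because it certifies the order $r$ before any reduced model is computed.

### 1.1 Previous results

**Bilinear systems.** The absence of an $L^2$ bound for the standard Gramians is pointed out in [12, 14]. Two $L^\infty$ bounds are available. Becker and Hartmann [2] use the trace norm of the Hankel operator of the error system. Redmann [15] uses the $\mathcal H_2$ error. Both need quantities computed from the reduced model.

An $L^2$ bound $2S_r\|u\|e^{\|u\|^2/2}$ is known for a different, "type II" reachability Gramian. It holds for truncation [13] and for singular perturbation approximation [14], also in the presence of noise. That Gramian is defined by a matrix inequality which is very costly to solve at large scale [4].

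**Quadratic systems.** The known tail bounds for nonlinear balancing, such as [8, 11], rest on global one-sided Lipschitz conditions. These exclude quadratic terms; see the discussion in [16]. Redmann [16] recently bounded the output error for (1) through the reachability Gramian of the error system. He leaves open whether small discarded singular values make that bound small.

**Stochastic systems.** For the standard Gramians there is an $\mathcal H_2$-type bound [7]. Benner, Damm and Rodriguez Cruz [4] showed that no mean-square $L^2$ bound $cS_r\|u\|$ holds with a universal constant $c$.

### 1.2 New results

Put $\kappa=e^{\|u\|^2}-1$. Note that $\sqrt\kappa\le\|u\|e^{\|u\|^2/2}$.

**Theorem A.** *Let $P,Q>0$ satisfy (2), or only the corresponding inequalities "$\le0$". Let $0\le r<n$ and $u\in L^2(0,T)$.*

*(a) If $H=0$, then for every input and every $T\le\infty$,*
$$\|y-y_r\|\le2S_r\sqrt\kappa .$$

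*(b) For general $H$, suppose that $x$ and $x_r$ exist on $[0,T]$, and put $\rho(t)=\max\{|x(t)|^2_{P^{-1}},|x_r(t)|^2_{P^{-1}}\}$. Then, with no restriction on the size of the input,*
$$\|y-y_r\|\le2S_r\Big(\|u\|^2+\int_0^T\rho^2\Big)^{1/2}\exp\Big(\tfrac12\|u\|^2+2\int_0^T\rho\Big).$$

*(c) If $\kappa T<1$, then $x$ and $x_r$ exist on $[0,T]$, and*
$$\|y-y_r\|\le\frac{2S_r\sqrt\kappa}{(1-\kappa T)^{5/2}}.$$

*(d) Suppose that $A$ is replaced by $A+\beta I$ in (2), with $\beta>0$. If $|u(t)|^2\le\frac14\min(\beta,\beta^2)$ for all $t$, then $x$ and $x_r$ exist for all time, and for every $T$,*
$$\|y-y_r\|\le2.11\,S_r\|u\|.$$

*In each case, $\sup_t|y(t)-y_r(t)|$ is at most $\sqrt{2|\operatorname{tr}A|}$ times the right-hand side.*

Next consider the stochastic bilinear system of [14], with deterministic input:

$$dx=\Big(Ax+\sum_ku_kN_kx+Bu\Big)dt+\sum_iG_ix(t-)\,dM_i,\qquad y=Cx,\qquad x(0)=0.\tag{3}$$

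Here $M$ is a square-integrable Lévy process with mean zero. After a linear change of the noise we may assume $\mathbb E\,M(t)M(t)^T=tI$. The standard Gramians solve (2) with $H=0$ and with the additional terms $\sum_iG_iPG_i^T$ and $\sum_iG_i^TQG_i$. Truncation applies $\Pi_r$ to the drift and to the diffusion. Define

$$\tilde G_i=P^{-1/2}G_iP^{1/2},\qquad \Delta=\sum_i(\tilde G_i^T\tilde G_i-\tilde G_i\tilde G_i^T),\qquad\tau=\operatorname{tr}\Delta_+,$$

where $\Delta_+$ is the positive part of $\Delta$. A change of state coordinates changes $\Delta$ by an orthogonal similarity, so $\tau$ is invariant.

**Theorem B.** *For (3) with the standard Gramians, $\tau\le2|\operatorname{tr}A|$, and for every $u\in L^2(0,T)$,*
$$\big(\mathbb E\|y-y_r\|^2\big)^{1/2}\le2S_r\sqrt{\kappa\,(1+\tau T)}.$$
*If all $N_k$ vanish, $\kappa$ can be replaced by $\|u\|^2$.*

To my knowledge, these are the first a priori $L^2$ bounds linear in $S_r$ for the standard Gramians in each of the three classes. They follow from two more general results. Theorem 1 treats analytic vector fields and polynomial outputs. Theorem 2 treats polynomial drift with noise.

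The storage function in our proofs comes from the time-domain proofs of the linear bound [17], and it is also used in [4, 8, 13, 14]. The Young and Gronwall treatment of bilinear terms follows [13, 15]. Three further ideas make the standard Gramians work.

1. The two equations play different roles. The equation for $Q$ controls the difference of two trajectories. For their sum, the equation for $P$ lets us treat every nonlinear monomial as an extra input.
2. Intermediate truncations may blow up. We avoid this by extending the nonlinearity with nearest-point projections, in seminorms supplied by the equation for $Q$.
3. With noise, the storage inequality fails by the commutator $\Delta$. A covariance bound controls this term.

## 2. The general theorem

Consider

$$\dot x=f(x,u)=Ax+\sum_{(j,k)\in\mathcal I}F_{jk}(x^{\otimes j}\otimes u^{\otimes k}),\qquad y=h(x)=\sum_{j\in\mathcal J}C_jx^{\otimes j},\qquad x(0)=x_0.\tag{4}$$

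The set $\mathcal I\subset\mathbb N_0^2\setminus\{(0,0),(1,0)\}$ may be infinite. The set $\mathcal J\subset\{1,2,\dots\}$ is finite. The maps $F_{jk}$ and $C_j$ are taken symmetric in their $j$ state arguments. We use the convention $0^0=1$.

Write $P_{jk}=P^{\otimes j}\otimes I_{m^k}$. For $j\ge1$ and $e\in\mathbb R^n$, let $F_{jk}[e]$ be the matrix of $b\mapsto F_{jk}(e\otimes b)$, and define $C_j[e]$ likewise. Introduce the nonnegative quadratic forms

$$d_{jk}(e)=\big\|Q^{1/2}F_{jk}[e]P_{j-1,k}^{1/2}\big\|_F^2,\qquad q(e)=\sum_{j\in\mathcal J}\big\|C_j[e]P_{j-1,0}^{1/2}\big\|_F^2 ,$$

where $\|\cdot\|_F$ is the Frobenius norm.

**Definition.** Matrices $P,Q>0$ are *Gramians* of (4), with shift $\beta\in\mathbb R$ and weights $w_{jk}>0$, if

$$AP+PA^T+2\beta P+\sum_{\mathcal I}w_{jk}F_{jk}P_{jk}F_{jk}^T\le0,\tag{P}$$

$$2e^TQAe+2\beta|e|_Q^2+\sum_{\mathcal I,\ j\ge1}w_{jk}d_{jk}(e)+q(e)\le0\quad\text{for all }e.\tag{Q}$$

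For system (1) we have $F_{01}=B$, $F_{11}[e]=[N_1e\ \cdots\ N_me]$ and $F_{20}[e]=[H_1e\ \cdots\ H_ne]$. So (2) is the case of equality, with $\beta=0$ and unit weights.

Every analytic $f$ with $f(0,0)=0$ has Gramians. Choose $\beta$ so that $A+\beta I$ is Hurwitz. Choose $P$, and then $Q$, so that (P) and (Q) hold strictly when only $F_{01}$ and $q$ are kept. Taylor coefficients grow at most geometrically, so the weights $w_{jk}=\eta^{j+k}$ with small $\eta$ accommodate the remaining terms.

Conditions (P) and (Q) are invariant under linear changes of coordinates. From now on $P=Q=\Sigma$. The reduced model is $\dot x_r=\Pi_rf(x_r,u)$, $y_r=h(x_r)$, with $x_r(0)=\Pi_rx_0$.

Fix $T<\infty$, a measurable input $u$, and a bounded measurable function $\rho:[0,T]\to[0,\infty)$. Put

$$\mathcal E(t)=\{z:|z|^2_{P^{-1}}\le\rho(t)\},\qquad\rho_0=|x_0|_{P^{-1}}^2 .$$

With all sums taken over $\mathcal I$, define the functions of time

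$$\alpha=\sum_{j=1}\frac{|u|^{2k}}{w_{1k}},\qquad\varphi=\sum_{j\ne1}\frac{\rho^j|u|^{2k}}{w_{jk}},\qquad\gamma=\sum_{j\ge1}\frac{j^2\rho^{j-1}|u|^{2k}}{w_{jk}}.\tag{5}$$

We assume $\varphi,\gamma\in L^1(0,T)$. Note that $\alpha\le\gamma$. Finally, define $\mu$, $\omega$, $K$ and $\Lambda$ by

$$\dot\mu=(\alpha-2\beta)\mu+\varphi,\quad\mu(0)=\rho_0,\qquad\omega(t)=\max_{t\le t'\le T}\exp\int_t^{t'}(\gamma-2\beta),\tag{6}$$

$$K^2=\omega(0)\rho_0+\int_0^T\omega\varphi,\qquad\Lambda=\sum_{j\in\mathcal J}j^2(\sup\rho)^{j-1}.\tag{7}$$

For a linear output, $\Lambda=1$. The formulas (5)–(7) involve neither the dimensions nor the system matrices.

**Theorem 1.** *(i) Suppose the full and the reduced model have solutions on $[0,T]$ with $x(t),x_r(t)\in\mathcal E(t)$ for all $t$. Then*
$$\|y-y_r\|\le2S_r\sqrt\Lambda\,K,\qquad\sup_{t\le T}|x(t)-x_r(t)|_Q\le2S_rK.$$

*(ii) Such solutions exist for every $r$ if $\mu\le\rho$ on $[0,T]$. In particular they exist if $\rho$ solves the scalar equation*
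$$\dot\rho=-2\beta\rho+\sum_{\mathcal I}\frac{\rho^j|u|^{2k}}{w_{jk}},\qquad\rho(0)=\rho_0.\tag{8}$$

## 3. Proof of Theorem 1

### 3.1 Two consequences of the Gramian inequalities

For $v\in\mathbb R^{n^jm^k}$ write $|v|_*=|v|_{P_{jk}^{-1}}$. On a tensor product of states and inputs, this norm is the product of the $P^{-1}$-norms of the states and the Euclidean norms of the inputs. By Cauchy–Schwarz,

$$(p^TF_{jk}v)^2\le(p^TF_{jk}P_{jk}F_{jk}^Tp)\,|v|_*^2\qquad(p\in\mathbb R^n).\tag{9}$$

**Lemma 1.** *If $\sum|v_{jk}|_*^2/w_{jk}<\infty$, then $\sum F_{jk}v_{jk}$ converges absolutely, and for all $z\in\mathbb R^n$,*
$$2z^TP^{-1}\Big(Az+\sum F_{jk}v_{jk}\Big)\le-2\beta|z|^2_{P^{-1}}+\sum\frac{|v_{jk}|_*^2}{w_{jk}}.\tag{10}$$

*Proof.* By (9),
$$2|p^TF_{jk}v_{jk}|\le w_{jk}\,p^TF_{jk}P_{jk}F_{jk}^Tp+|v_{jk}|_*^2/w_{jk}.$$
By (P), the right side is summable for every $p$. Take $p=P^{-1}z$, sum over $\mathcal I$, add $2p^TAPp$ and use (P). ∎

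**Lemma 2.** *For $z,\hat z\in\mathcal E(t)$ and $j\ge1$,*
$$\big|F_{jk}\big((z^{\otimes j}-\hat z^{\otimes j})\otimes u^{\otimes k}\big)\big|_Q^2\le j^2\rho^{j-1}|u|^{2k}\,d_{jk}(z-\hat z),\tag{11}$$
*and $|h(z)-h(\hat z)|^2\le\Lambda\,q(z-\hat z)$. For $j=1$, (11) holds for all $z,\hat z\in\mathbb R^n$.*

*Proof.* By telescoping and symmetry, the vector in (11) equals $F_{jk}[z-\hat z]\,b$, where
$$b=\sum_{i=0}^{j-1}z^{\otimes i}\otimes\hat z^{\otimes(j-1-i)}\otimes u^{\otimes k},\qquad|b|_*\le j\rho^{(j-1)/2}|u|^k.$$
The operator norm is at most the Frobenius norm, which gives (11). For $h$, apply the same argument to each $C_j$ and use Cauchy–Schwarz in $j$. ∎

### 3.2 Extending the vector field

**Lemma 3.** *There is a vector field $g(t,x)$, measurable in $t$, with the following properties for almost every $t$.*

1. *$g(t,x)=f(x,u(t))$ for $x\in\mathcal E(t)$.*
2. *For every $x\in\mathbb R^n$ there are vectors $v_{jk}$ such that*
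$$g(t,x)=Ax+\sum F_{jk}v_{jk},\qquad v_{1k}=x\otimes u^{\otimes k},\qquad\sum_{j\ne1}\frac{|v_{jk}|_*^2}{w_{jk}}\le\varphi(t).\tag{12}$$
3. *For all $x,\hat x\in\mathbb R^n$ and $e=x-\hat x$,*
$$2e^TQ\big(g(t,x)-g(t,\hat x)\big)\le(\gamma-2\beta)|e|_Q^2-q(e).\tag{13}$$
4. *$g(t,\cdot)$ is globally Lipschitz. Its Lipschitz constant and $|g(t,0)|$ belong to $L^2(0,T)$.*

*Proof.* For $j\ge2$, let $\pi_{jk}x$ be a minimizer of $d_{jk}(z-x)$ over $z\in\mathcal E(t)$. For $j\le1$, put $\pi_{jk}x=x$. Define $g$ by (12) with
$$v_{jk}=(\pi_{jk}x)^{\otimes j}\otimes u^{\otimes k}.$$

Fix $j\ge2$ and write $d_{jk}(e)=|Le|^2$ for a matrix $L$. Then $L\pi_{jk}x$ is the Euclidean projection of $Lx$ onto the compact convex set $L\mathcal E(t)$. This projection is unique and nonexpansive. Hence, for any choice of minimizers,
$$d_{jk}(\pi_{jk}x-\pi_{jk}\hat x)\le d_{jk}(x-\hat x).$$
Taking $\hat x=x$ and using (11) shows that $F_{jk}v_{jk}$ does not depend on the choice of minimizer.

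When $(\rho,x)$ varies along a convergent sequence, the minimizers stay bounded and every limit point is a minimizer. So $F_{jk}v_{jk}$ is continuous in $(\rho,x,u)$, and $g$ is measurable in $t$.

Property 1 holds because a point of $\mathcal E(t)$ is its own minimizer. Property 2 holds because $|v_{jk}|_*^2\le\rho^j|u|^{2k}$ for $j\ne1$.

Put $d(e)=\sum_{j\ge1}w_{jk}d_{jk}(e)$. By (11), nonexpansiveness and Cauchy–Schwarz,
$$|g(t,x)-g(t,\hat x)-Ae|_Q\le\sum_{j\ge1}j\rho^{(j-1)/2}|u|^k\sqrt{d_{jk}(e)}\le\sqrt{\gamma\,d(e)}.$$
Thus the left side of (13) is at most $2e^TQAe+d(e)+\gamma|e|_Q^2$, and (Q) gives (13).

Condition (Q) also gives $d(e)\le c|e|^2$ for some constant $c$. By (9) and (P), $|g(t,0)|^2\le c'\varphi(t)$ for some constant $c'$. This proves property 4. ∎

For $0\le l\le n$, let $z_l$ solve

$$\dot z_l=\Pi_lg(t,z_l),\qquad z_l(0)=\Pi_lx_0.\tag{14}$$

By property 4, the solution exists and is unique on $[0,T]$. It takes values in $\operatorname{ran}\Pi_l$.

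### 3.3 Removing one singular value

Let $l'<l$ satisfy $\sigma_{l'+1}=\dots=\sigma_l=\sigma$. Put

$$e=z_l-z_{l'},\qquad s=z_l+z_{l'},\qquad V=|e|_\Sigma^2+\sigma^2|s|_{\Sigma^{-1}}^2 .$$

Write $g=g(t,z_l)$, $\hat g=g(t,z_{l'})$ and $D=\Pi_l-\Pi_{l'}$. Then

$$\dot e=\Pi_l(g-\hat g)+D\hat g,\qquad\dot s=\Pi_l(g+\hat g)-D\hat g.$$

We have $De=Ds$ and $\Sigma D=\sigma D=\sigma^2\Sigma^{-1}D$. So the two terms containing $D\hat g$ cancel in $\dot V$. Since $\Pi_l$ fixes $e$ and $s$ and commutes with $\Sigma$,

$$\dot V=2e^T\Sigma(g-\hat g)+2\sigma^2s^T\Sigma^{-1}(g+\hat g).$$

The first term is bounded by (13). For the second, (12) gives $g+\hat g=As+\sum F_{jk}(v_{jk}+\hat v_{jk})$, and we apply Lemma 1 with $z=s$.

For $j=1$ we have $v_{1k}+\hat v_{1k}=s\otimes u^{\otimes k}$. These terms contribute $\alpha|s|^2_{\Sigma^{-1}}\le\gamma|s|^2_{\Sigma^{-1}}$ to the right side of (10). The terms with $j\neq1$ contribute at most $4\varphi$. Therefore

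$$\dot V\le(\gamma-2\beta)V+4\sigma^2\varphi-q(e).\tag{15}$$

At time zero,
$$V(0)=\sigma^2\big(4|\Pi_{l'}x_0|^2_{\Sigma^{-1}}+2|Dx_0|^2_{\Sigma^{-1}}\big)\le4\sigma^2\rho_0.$$

Let $\Gamma(t)=\int_0^t(\gamma-2\beta)$. Then $\log\omega(t)=\max_{[t,T]}\Gamma-\Gamma(t)$. The maximum is absolutely continuous and nonincreasing in $t$. Hence

$$\omega\ge1,\qquad\dot\omega\le-(\gamma-2\beta)\omega.\tag{16}$$

By (15) and (16), $\frac d{dt}(\omega V)\le4\sigma^2\omega\varphi-q(e)$. Integration gives

$$|e(t)|_\Sigma^2+\int_0^tq(e)\le4\sigma^2K^2\qquad(0\le t\le T).\tag{17}$$

### 3.4 Conclusion

Pass from $n$ to $r$ by removing one distinct singular value at a time. Both $\sup_t|\cdot|_\Sigma$ and $(\int_0^Tq(\cdot))^{1/2}$ are seminorms. So (17) and the triangle inequality give

$$\sup_t|z_n-z_r|_\Sigma\le2S_rK,\qquad\Big(\int_0^Tq(z_n-z_r)\Big)^{1/2}\le2S_rK.\tag{18}$$

Under the hypothesis of (i), $x$ and $x_r$ solve (14), by property 1. Uniqueness gives $x=z_n$ and $x_r=z_r$. Now (18) and the output estimate of Lemma 2 prove (i).

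For (ii), Lemma 1 and (12) give
$$\frac d{dt}|z_l|^2_{\Sigma^{-1}}=2z_l^T\Sigma^{-1}g(t,z_l)\le(\alpha-2\beta)|z_l|^2_{\Sigma^{-1}}+\varphi.$$
Hence $|z_l|^2_{\Sigma^{-1}}\le\mu$. If $\mu\le\rho$, then $z_l(t)\in\mathcal E(t)$, so $z_l$ solves the truncation of (4). If $\rho$ solves (8), it also solves the linear equation in (6), so $\mu=\rho$. ∎

**Remark.** Suppose the output is linear and only the full trajectory is known to stay in $\mathcal E(t)$. Then (18) gives the same error bound for the reduced model (14) with $l=r$. That model never blows up, and its vector field agrees with that of ordinary balanced truncation inside $\mathcal E(t)$.

## 4. Proof of Theorem A

We use unit weights, so $\rho_0=0$, $\Lambda=1$, and $\beta=0$ except in (d). Put $a=|u|^2$ and $m(t)=\exp\int_t^Ta$. Then $m\ge1$ and $\int_0^Tma=\kappa$. In each case it suffices to estimate $K$.

**(a)** Take $\mathcal I=\{(0,1),(1,1)\}$. Equation (8) is linear, so it has a solution on $[0,T]$. We have $\varphi=\gamma=a$ and $\omega=m$. Hence $K^2=\kappa$. The case $T=\infty$ follows by monotone convergence.

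**(b)** Add $(2,0)$ to $\mathcal I$. Then $\varphi=a+\rho^2$ and $\gamma=a+4\rho$. The claim follows from $\omega\le\exp\int_0^T\gamma$.

**(c)** Let $\rho\ge0$ be the maximal solution of (8), which reads $\dot\rho=a+a\rho+\rho^2$. The function $p=m\rho$ satisfies $p\ge\rho$ and
$$\dot p=ma+m\rho^2\le ma+p^2.$$
So $p(t)\le\kappa+\int_0^tp^2$, and comparison gives $p(t)\le\kappa/(1-\kappa t)$. In particular $\rho$ exists on $[0,T]$. Moreover,
$$\omega(t)=m(t)\exp\Big(4\int_t^T\rho\Big)\le m(t)\Big(\frac{1-\kappa t}{1-\kappa T}\Big)^4 .$$
Using $m\rho^2\le p^2$ once more,
$$K^2\le\frac{\kappa+\int_0^T(1-\kappa t)^4p^2\,dt}{(1-\kappa T)^4}\le\frac{\kappa(1+\kappa T)}{(1-\kappa T)^4}\le\frac{\kappa}{(1-\kappa T)^5}.$$

**(d)** Now (8) reads $\dot\rho=a-(2\beta-a-\rho)\rho$. As long as $\rho\le\beta/4$, we have $\dot\rho\le a-\frac32\beta\rho$, and therefore $\rho\le\beta/6$. By continuity, both inequalities hold for all time.

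It follows that $\gamma=a+4\rho<2\beta$, so $\omega=1$. Integrating the differential inequality gives $\int_0^T\rho\le2\|u\|^2/(3\beta)$, and hence $\int_0^T\rho^2\le\|u\|^2/9$. Thus $2K\le2\sqrt{10/9}\,\|u\|\le2.11\|u\|$.

**The pointwise bound.** Condition (Q) gives $C^TC\le-(A^TQ+QA)$. Therefore
$$|Ce|^2\le\operatorname{tr}(Q^{-1}C^TC)\,|e|_Q^2\le2|\operatorname{tr}A|\,|e|_Q^2.$$
Apply the state estimate of Theorem 1. ∎

Two other cases follow in the same way.

- If (2) is not solvable, one commonly scales its $H$ and $N_k$ terms by a factor $\theta>0$. This is the choice $w_{11}=w_{20}=\theta$. Substituting $\rho=\theta\tilde\rho$ and $a=\theta\tilde a$ shows that (a) and (c) hold with $\kappa=\theta(e^{\|u\|^2/\theta}-1)$ and with $\kappa T$ replaced by $\kappa T/\theta$.
- For linear dynamics with a quadratic output and the Gramians of [6], take $\mathcal I=\{(0,1)\}$ and $\mathcal J=\{2\}$. Then $K=\|u\|$ and $\Lambda=4\|u\|^2$, so $\|y-y_r\|\le4S_r\|u\|^2$.

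## 5. Multiplicative noise

Let $\mathcal I$ be finite and $u$ deterministic, and consider

$$dx=f(x,u)\,dt+\sum_iG_ix(t-)\,dM_i,\qquad y=h(x),\qquad x(0)=x_0\in\mathbb R^n.$$

Add $\sum_iG_iPG_i^T$ to the left side of (P), and add $\sum_i|G_ie|_Q^2$ to the left side of (Q). Take $\rho>0$ constant and keep the definitions (5)–(7). With $\tau$ as in Section 1, put

$$K_\tau^2=K^2+\tau\int_0^T\omega\mu.$$

Let $\vartheta$ be the first time at which $x$ or $x_r$ leaves the ellipsoid $\mathcal E$. Some stopping is needed, since solutions with polynomial drift can explode.

**Theorem 2.** *We have*
$$\Big(\mathbb E\int_0^{T\wedge\vartheta}|y-y_r|^2dt\Big)^{1/2}\le2S_r\sqrt\Lambda\,K_\tau,\qquad\mathbb P(\vartheta<T)\le\frac{2K_\tau^2}{\rho}.$$
*If $\mathcal I$ contains no pair with $j\ge2$ and $\mathcal J=\{1\}$, the first bound holds without stopping.*

*Proof.* Take $g$ from Lemma 3, and let $z_l$ solve
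$$dz_l=\Pi_lg(t,z_l)\,dt+\sum_i\Pi_lG_iz_l(t-)\,dM_i,\qquad z_l(0)=\Pi_lx_0.$$
By property 4, these equations have unique solutions, with $\mathbb E\sup_{t\le T}|z_l|^2<\infty$. Up to time $\vartheta$ we have $x=z_n$ and $x_r=z_r$.

*Step 1: the two basic inequalities.* Because of the extra term in (Q), inequality (13) remains true with $\sum_i|G_ie|_Q^2$ added to its left side.

Put $\zeta=P^{-1/2}z$ and $\chi(z)=\zeta^T\Delta_+\zeta$. The extra term in (P) lowers the right side of (10) by $\sum_i|\tilde G_i^T\zeta|^2$. Also $|G_iz|^2_{P^{-1}}=|\tilde G_i\zeta|^2$. Therefore

$$2z^TP^{-1}\Big(Az+\sum F_{jk}v_{jk}\Big)+\sum_i|G_iz|^2_{P^{-1}}\le-2\beta|z|^2_{P^{-1}}+\sum\frac{|v_{jk}|_*^2}{w_{jk}}+\chi(z).\tag{19}$$

*Step 2: a covariance bound.* We claim that for every $l$,

$$X(t):=\mathbb E\,z_l(t)z_l(t)^T\le\mu(t)\Sigma.\tag{20}$$

It suffices to prove this with $\mu(0)=\rho_0+\varepsilon$ and let $\varepsilon\downarrow0$. So we may assume $\mu>0$.

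Write $g(t,x)=A(t)x+b(t,x)$, where $b$ collects the terms of (12) with $j\ne1$. The matrix $A(t)$ is deterministic. Put $R=\sum_{j\ne1}w_{jk}F_{jk}P_{jk}F_{jk}^T$. By (9) and (12), $(p^Tb)^2\le\varphi\,p^TRp$ for every $p$. Young's inequality then gives

$$bx^T+xb^T\le\mu R+\frac\varphi\mu\,xx^T.\tag{21}$$

Applying the estimate in the proof of Lemma 1 only to the terms with $j=1$ gives

$$A(t)\Sigma+\Sigma A(t)^T+\sum_iG_i\Sigma G_i^T+R\le(\alpha-2\beta)\Sigma.\tag{22}$$

For symmetric matrices $Y=\Pi_lY\Pi_l$, define
$$\mathcal L_tY=\Pi_l\Big(A(t)Y+YA(t)^T+\frac\varphi\mu Y+\sum_iG_iYG_i^T\Big)\Pi_l .$$
Itô's formula and (21) give $\dot X\le\mathcal L_tX+\mu\Pi_lR\Pi_l$. Put $\Sigma_l=\Pi_l\Sigma$. By (22) and $\Sigma_l\le\Sigma$,
$$\mathcal L_t(\mu\Sigma_l)+\mu\Pi_lR\Pi_l\le\big((\alpha-2\beta)\mu+\varphi\big)\Sigma_l=\dot\mu\Sigma_l.$$
Thus $Y=\mu\Sigma_l-X$ satisfies $\dot Y=\mathcal L_tY+Z$ with $Z\ge0$. Also $Y(0)\ge0$ by Cauchy–Schwarz.

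Let $\Psi$ be the transition matrix of $\Pi_l\big(A(t)+\frac{\varphi}{2\mu}I\big)\Pi_l$. Then
$$Y(t)=\Psi(t,0)Y(0)\Psi(t,0)^T+\int_0^t\Psi(t,t')\Big(Z+\sum_i\Pi_lG_iYG_i^T\Pi_l\Big)(t')\,\Psi(t,t')^Tdt'.$$
The Picard iterates of this equation, started at zero, are positive semidefinite and converge to $Y$. Hence $Y\ge0$, which proves (20). In particular $\mathbb E\chi(z_l)\le\tau\mu$.

*Step 3: removing one singular value.* Use the notation of Section 3.3 and put $c_i=DG_iz_{l'}$. The noise coefficients of $e$ and $s$ are $\Pi_lG_ie+c_i$ and $\Pi_lG_is-c_i$. Since $c_i^TG_i(e-s)=-2|c_i|^2$,
$$\begin{aligned}|\Pi_lG_ie+c_i|_\Sigma^2+\sigma^2|\Pi_lG_is-c_i|^2_{\Sigma^{-1}}&=|\Pi_lG_ie|_\Sigma^2+\sigma^2|\Pi_lG_is|^2_{\Sigma^{-1}}-2\sigma|c_i|^2\\&\le|G_ie|_\Sigma^2+\sigma^2|G_is|^2_{\Sigma^{-1}}.\end{aligned}$$
The drift terms are the same as in Section 3.3. By Step 2, $\mathbb E\chi(s)\le4\tau\mu$. Itô's formula and Step 1 therefore give
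$$\frac d{dt}\mathbb EV\le(\gamma-2\beta)\mathbb EV+4\sigma^2(\varphi+\tau\mu)-\mathbb E\,q(e).$$
As in (17), this yields $\mathbb E\int_0^Tq(e)\le4\sigma^2K_\tau^2$. By the triangle inequality,
$$\Big(\mathbb E\int_0^Tq(z_n-z_r)\Big)^{1/2}\le2S_rK_\tau.$$
For $t<\vartheta$, Lemma 2 gives $|y-y_r|^2\le\Lambda q(z_n-z_r)$. This proves the first bound. If no term has $j\ge2$ and the output is linear, then $g=f$ everywhere and $|y-y_r|^2=q(z_n-z_r)$ at all times.

*Step 4: the exit probability.* By (16) and (19), the nonnegative process $\omega|z_l|^2_{\Sigma^{-1}}$ has drift at most $\omega(\varphi+\chi(z_l))$. Let $\vartheta_l$ be the exit time of $z_l$ from $\mathcal E$. Optional stopping at $\vartheta_l\wedge T$, with localization and Fatou's lemma, gives $\rho\,\mathbb P(\vartheta_l<T)\le K_\tau^2$. Add the cases $l=n$ and $l=r$. ∎

**Proof of Theorem B.** With the notation of Section 4, $\omega=m$ and $\mu(t)=\exp(\int_0^ta)-1$. Hence $K^2=\kappa$ and $\omega\mu\le\kappa$, so $K_\tau^2\le\kappa(1+\tau T)$. If all $N_k$ vanish, omit $(1,1)$ from $\mathcal I$. Then $\omega=1$ and $\mu\le K^2=\|u\|^2$.

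Finally, $\Delta\le\sum_i\tilde G_i^T\tilde G_i$ implies $\tau\le\sum_i\operatorname{tr}(P^{-1}G_iPG_i^T)$. Taking the trace of (P) against $P^{-1}$ bounds this by $-2\operatorname{tr}A$. ∎

## 6. Sharpness

All examples use the standard Gramians. Those with $r=0$ become examples with $r=1$ after adding a decoupled linear state with its own input and output and a larger singular value.

**The constant 2.** For $\dot x=-x/2+u$, $y=x$, we have $\sigma_1=1$ and the $L^2$ gain is $2$. Since $\sqrt\kappa/\|u\|\to1$ for small inputs, the constant in Theorem A(a) cannot be lowered.

**The exponential.** Let $T>1$ and $\eta=1/T$, and consider
$$\dot x=-\tfrac{1+\eta}2x+ux+\sqrt\eta\,u,\qquad y=\sqrt\eta\,x.$$
Then $P=Q=1$, so $S_0=1$. For $u\equiv1$ we have $\|u\|^2=T$ and
$$y(t)=\frac{2\eta}{1-\eta}\big(e^{(1-\eta)t/2}-1\big).$$
This function is increasing, so
$$\|y\|\ge y(T-1)\ge\frac2{\|u\|^2}\big(e^{\|u\|^2/2-1}-1\big).$$
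Thus $\sqrt\kappa$ in Theorem A(a) cannot be replaced by $O(e^{c\|u\|^2})$ with any $c<1/2$.

**The condition $\kappa T<1$.** For
$$\dot x=-\delta^2x+\delta x^2+\delta u,\qquad y=\delta x,$$
equations (2) give $P=Q=1$. Take $u\equiv\frac54\delta^2$. Then $z(t)=x(t/\delta^2)/\delta$ solves $\dot z=(z-\frac12)^2+1$ with $z(0)=0$. It blows up at $t_*=\frac\pi2+\arctan\frac12$.

So $x$ blows up at $T=t_*/\delta^2$. As $\delta\to0$, we have $\kappa T\to\frac{25}{16}t_*^2<7$. Hence the hypothesis of Theorem A(c) cannot be weakened to $\kappa T<7$.

**The noise factor.** The counterexample of [4] is, for $\lambda>1$ and a Wiener process $W$,
$$dx_1=(-x_1+u)\,dt,\qquad dx_2=-\lambda x_2\,dt+x_1\,dW,\qquad y=x_2.$$
Here $P=\operatorname{diag}(\frac12,\frac1{4\lambda})$ and $Q=\operatorname{diag}(\frac1{4\lambda},\frac1{2\lambda})$. For $r=1$ we get $y_r=0$, $S_1=1/(\sqrt8\lambda)$ and $\tau=2\lambda$.

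Take $T=1$ and $u\equiv1$. As $\lambda\to\infty$,
$$\mathbb E\|y\|^2=\int_0^1\!\!\int_0^te^{-2\lambda(t-t')}(1-e^{-t'})^2\,dt'\,dt\sim\frac1{2\lambda}\int_0^1(1-e^{-t})^2dt.$$
The square of the bound in Theorem B is $4S_1^2(1+2\lambda)\sim1/\lambda$. So the bound is attained up to a constant, and its growth $\sqrt\tau$ cannot be improved.

**The Gramian of the error system.** The approach of [16] goes through the reachability Gramian $P_e$ of the error system. Let $C_e$ be the output matrix of that system. For the Gramians (2), $S_r$ does not control $\operatorname{tr}(C_eP_eC_e^T)$ uniformly in the dimension.

To see this, let $d\ge3$ and $\delta^2=2^{1-d}$, and consider
$$\dot z=-\tfrac12z+u_1,\qquad\dot\xi_0=-\tfrac12\xi_0+u_2,\qquad\dot\xi_1=-\tfrac12\xi_1+\sqrt{1-\delta^2}\,\xi_0^2+\delta z^2,$$
$$\dot\xi_{k+1}=-\tfrac12\xi_{k+1}+\xi_k^2\quad(1\le k<d),\qquad y=\xi_d.$$
Then $P=I$ and $Q=\operatorname{diag}(\delta^2,1-\delta^2,1,\dots,1)$. Truncating one state deletes $z$, and $S_r=\delta$.

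Write $\hat\xi_k$ for the reduced states. In $P_e$, the $(\xi_k,\xi_k)$ entry is $1$. The $(\xi_k,\hat\xi_k)$ and $(\hat\xi_k,\hat\xi_k)$ entries equal $1-\delta^2$ for $k=1$, and they are squared at each further step. Therefore
$$\operatorname{tr}(C_eP_eC_e^T)=1-(1-\delta^2)^{2^{d-1}}\ge1-e^{-1}.$$
This stays bounded away from zero while $S_r\to0$ exponentially in $d$. By Theorem A(c), the true error is nevertheless $O(\delta)$, uniformly in $d$, for any fixed input and horizon with $\kappa T<1$.
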